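\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hertling's conjecture for L\^e--Yomdin singularities]{On Hertling's variance conjecture for superisolated and L\^e--Yomdin surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling conjectured that the variance of the spectrum of an isolated hypersurface singularity is at most one twelfth of its width. We prove this for every L\^e--Yomdin surface singularity of multiplicity $d$, unless its tangent cone has a point with several branches, log canonical threshold less than $3/d$ and Milnor number greater than $(d-3)^2$. This covers all superisolated singularities whose tangent cone is a cuspidal curve or a line arrangement. The proof compares the defect in Hertling's inequality for a plane curve germ with a sum of Bernoulli values over its monodromy eigenvalues.
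\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Background}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point with Milnor number $\mu$. The Brieskorn lattice of $f$, or equivalently the mixed Hodge structure on its vanishing cohomology, determines the \emph{spectrum} $\alpha_1\le\dots\le\alpha_\mu$. These rational numbers lie in $(0,n)$ and are symmetric about $n/2$. Hertling \cite{He} conjectured that
\begin{equation}\label{hertling}
\frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2\le\frac{\alpha_\mu-\alpha_1}{12}.
\end{equation}
Using the Frobenius manifold of the universal unfolding, he showed that equality holds for quasi-homogeneous $f$, and Dimca \cite{Di} gave an elementary proof of this. M.~Saito \cite{Sa2} proved \eqref{hertling} for irreducible plane curves, and Br\'elivet \cite{Br} proved it for all plane curves. The inequality is preserved by Thom--Sebastiani sums, so it also holds for surface singularities of multiplicity two. Br\'elivet--Hertling \cite{BH} proposed an extension to higher moments.

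A standard test for conjectures on surface singularities is the following class. A germ in three variables, with homogeneous expansion
\[
f=f_d+f_{d+k}+f_{d+k+1}+\cdots,\qquad k\ge1,
\]
is a \emph{L\^e--Yomdin singularity} if the \emph{tangent cone} $C=\{f_d=0\}\subset\PP^2$ is reduced and $f_{d+k}$ vanishes at no singular point of $C$. For $k=1$ these are Luengo's \emph{superisolated} singularities. They provided the first singular $\mu$-constant stratum \cite{Lu}, and those with rational cuspidal tangent cone refuted several conjectures relating analytic and topological invariants \cite{LMN}. Every plane curve singularity type occurs on some $C$, so these germs need not be Newton non-degenerate. To our knowledge, \eqref{hertling} has not been established for this class.

\subsection*{Main results}
For $z\in\Sing C$, let $\mu_z$ be the Milnor number and $\beta_z$ the log canonical threshold of the germ $(C,z)$. We call $z$ \emph{exceptional} if all three of the following conditions hold:
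\[
(C,z)\text{ is reducible},\qquad \beta_z<3/d,\qquad \mu_z>(d-3)^2 .
\]

\begin{theorem}\label{main}
Let $f$ be a L\^e--Yomdin surface singularity of multiplicity $d\ge3$, with arbitrary $k\geq 1$. If its tangent cone has no exceptional point, then $f$ satisfies Hertling's inequality \eqref{hertling}.
\end{theorem}

\begin{corollary}\label{cor}
Hertling's conjecture holds for a L\^e--Yomdin surface singularity of multiplicity $d\ge 3$ in each of the following cases:
\begin{enumerate}
\item all singular points of $C$ are unibranch, for instance if $C$ is rational cuspidal;
\item all singular points of $C$ have multiplicity at most $2d/3$;
\item $C$ is a union of lines.
\end{enumerate}
\end{corollary}

The proof starts from an exact formula for the difference of the two sides of \eqref{hertling}, valid for every L\^e--Yomdin singularity (Proposition \ref{defect}). Besides $\mu_z$ and $\beta_z$, it involves two invariants of each singular point of $C$. One is the defect $A\ge0$ in Hertling's inequality for the curve germ. The other is a Bernoulli sum $T$ over the eigenvalues of the $d$-th power of its monodromy. The sum $T$ can be negative, so Br\'elivet's theorem alone does not suffice.

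We prove a quantitative form of that theorem (Proposition \ref{quant}) and deduce a lower bound for $T$ (Proposition \ref{twisted}). This handles every point with $\beta_z\ge3/d$ or $\mu_z\le(d-3)^2$. For the remaining cusps, equality can occur in \eqref{hertling}. With one Puiseux pair, we get the sharp bound from the fact that the form $3dP-d^2-P^2$ does not represent zero. With several pairs, the later pairs make $A$ large enough.

\begin{remark}\label{shortfall}
Theorem \ref{main} is a partial result. We do not prove \eqref{hertling} for all surface singularities, nor for all L\^e--Yomdin singularities whose tangent cone has an exceptional point. A curve has at most one such point, and what remains is to prove the single inequality \eqref{theta} there.
\end{remark}

\subsection*{Relation with earlier work}
We use the formula of Steenbrink \cite{St} and M.~Saito \cite{Sa1} for the spectrum in a Yomdin series. Writing the defect of a plane curve as a sum over its resolution graph is the approach of \cite{Sa2,Br}. Section \ref{sec:formula} derives such an expression in the form that we need. It uses the value at zero of the topological zeta function of Denef--Loeser \cite{DL} and a monotonicity theorem of Veys \cite{Ve}. The new points are the comparison of $T$ with $A$ and the treatment of cusps in Section \ref{sec:cusps}.

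\subsection*{Organization of the paper}
Section \ref{sec:curves} contains the estimates for plane curve germs. In Section \ref{sec:defect} we compute the defect of a L\^e--Yomdin singularity and reduce the conjecture to one point of $C$. Section \ref{sec:cusps} treats the case where this point is a cusp. Section \ref{sec:end} completes the proofs and gives examples.

\subsection*{Notation summary}
For an isolated singularity $f$ in $n$ variables we put $\Sp(f)=\sum_it^{\alpha_i}$ and
\[
S(f)=\frac{n\mu}{2}-6\sum_{i=1}^{\mu}\Big(\alpha_i-\frac n2\Big)^2 .
\]
As $\alpha_\mu=n-\alpha_1$, inequality \eqref{hertling} is equivalent to $S(f)\ge\mu\alpha_1$. We write $\{x\}$ for the fractional part and $B(x)=\{x\}^2-\{x\}+\frac16$. The function $B$ is even, and $\sum_{l=0}^{m-1}B\big(\frac{x+l}{m}\big)=B(x)/m$. We write $\cJ$ for multiplier ideals \cite{La}. Recall that $\min(\alpha_1,1)$ is the log canonical threshold of $f$.

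\section{Estimates for plane curve singularities}\label{sec:curves}

Let $h$ be a reduced singular plane curve germ, with Milnor number $\mu$ and spectrum $\beta=\beta_1\le\dots\le\beta_\mu$. Fix an integer $d\ge3$ and put
\begin{equation}\label{invariants}
A=S(h)-\mu\beta,\qquad T=6\sum_{j=1}^\mu B(d\beta_j),\qquad \gamma=3-d\beta .
\end{equation}
For an ordinary double point, $\mu=\beta=T=1$ and $A=0$. In all statements involving the resolution graph we assume $\mu\ge2$.

\subsection{The resolution graph}
Take the minimal embedded resolution of $h$. Let $E_i$ be the exceptional curves, $H$ the strict transform, $D=\sum m_iE_i+H$ the total transform, and $K=\sum(\nu_i-1)E_i$ the relative canonical divisor. In the dual graph, each branch of $H$ is an \emph{arrow} with $m=\nu=1$.

We put $\rho_i=\nu_i/m_i$, so that $\beta=\min\rho_i$. For an exceptional vertex $i$, let $\chi_i$ be $2$ minus its valency, counting arrows. Sums over $i$ run over exceptional vertices, while sums over edges include the edges ending in arrows. If $E_i^2=-b$, then summing over the neighbours $j$ of $i$ gives
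\begin{equation}\label{adjunction}
\sum_jm_j=bm_i,\qquad\sum_j(\nu_j-1)=b\nu_i-2 .
\end{equation}

By A'Campo's formula \cite{AC}, the numbers $\exp(2\pi\sqrt{-1}\beta_j)$ are the roots of
\[
(t-1)\prod_i(t^{m_i}-1)^{-\chi_i}.
\]
Since $6\sum_{l=0}^{m-1}B(dl/m)=\gcd(d,m)^2/m$, we obtain
\begin{equation}\label{acampo}
\begin{gathered}
\mu=1-\sum_i\chi_im_i,\qquad 6\sum_jB(\beta_j)=1-\sum_i\frac{\chi_i}{m_i},\\
T=1-\sum_i\chi_i\frac{\gcd(d,m_i)^2}{m_i}.
\end{gathered}
\end{equation}

A \emph{node} is a vertex with $\chi_i<0$ and a \emph{leaf} is a vertex with $\chi_i=1$. There is a node because $\mu\ge2$. The edges split into \emph{chains}, whose interior vertices have valency two and which join a node to a node, a leaf or an arrow. A chain is \emph{dead} if it ends in a leaf and \emph{live} otherwise. Let $w_v\ge1$ be the number of live chains at a node $v$. We use the following known facts.
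\begin{itemize}
\item[(G1)] If a dead chain joins $v$ to a leaf $l$, then $r_l=m_v/m_l$ is an integer and $r_l\geq 2$. At most one node has $w_v=1$. Such a node has exactly two dead chains, with coprime values $p,q$ of $r_l$. In that case $h=(x^p+y^q)^e+(\text{terms of higher weight})$ in suitable coordinates, and $m_v=epq$, $\nu_v=p+q$, $\mu\ge(ep-1)(eq-1)$. See \cite{Wa}.
\item[(G2)] The vertices with $\rho_i=\beta$ form a connected subgraph, and $\rho_i$ increases strictly along every path leaving it \cite[Theorem 3.3]{Ve}. In particular, a vertex has at most one neighbour with a smaller value of $\rho$.
\end{itemize}

Consider a chain $\Gamma$ from $u$ to $u'$, with consecutively numbered vertices. By \eqref{adjunction}, the integers $g_\Gamma=\gcd(m_i,m_{i+1})$ and $\delta_\Gamma=m_i\nu_{i+1}-m_{i+1}\nu_i$ are constant along $\Gamma$. Put $\lambda_\Gamma=\sum1/(m_im_{i+1})$. Telescoping gives
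\begin{equation}\label{chain}
\rho_{u'}-\rho_u=\delta_\Gamma\lambda_\Gamma,\qquad\sum\frac1{\nu_i\nu_{i+1}}=\frac{\lambda_\Gamma}{\rho_u\rho_{u'}} ,
\end{equation}
the second identity being immediate when $\delta_\Gamma=0$. For a dead chain from $v$ to $l$, applying \eqref{adjunction} at $l$ gives $g_\Gamma=\delta_\Gamma=m_l$. Hence the neighbour $j$ of $v$ on this chain satisfies
\begin{equation}\label{deadneighbour}
m_l\mid m_j,\qquad\nu_j-\rho_vm_j=1/r_l .
\end{equation}

For a node $v$, let $l$ run over the leaves of its dead chains and put
\[
\varepsilon_v=-\chi_v-\sum_l\frac1{r_l}=w_v-2+\sum_l\Big(1-\frac1{r_l}\Big),\qquad
b_v=\frac{\chi_v}{m_v}+\sum_l\frac1{m_l}.
\]
Then $\varepsilon_v>0$, and $\varepsilon_v\ge\frac12$ if $w_v\ge2$. Moreover,
\begin{equation}\label{mass}
\sum_v\varepsilon_vm_v=\mu-1,\qquad b_v\ge-\varepsilon_v/m_v .
\end{equation}

A node with $w_v=1$ has $\rho_v=\beta$. Indeed, by \eqref{adjunction} and \eqref{deadneighbour}, the values of $\nu_j-\rho_vm_j$ at its three neighbours are $1/p$, $1/q$ and $1-1/p-1/q$. These are positive, so (G2) applies.

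\subsection{The defect of a plane curve}\label{sec:formula}

\begin{lemma}\label{Sformula}
Let $s=\sum_{\text{\rm edges }ij}\gcd(m_i,m_j)^2/(m_im_j)$. Then
\[
S(h)=s-\sum_i\chi_i\Big(\nu_i-\frac1{m_i}\Big),\qquad
1=\sum_i\frac{\chi_i}{\nu_i}+\sum_{\text{\rm edges }ij}\frac1{\nu_i\nu_j}.
\]
\end{lemma}

\begin{proof}
Let $n$ be the number of blow-ups, so that $K^2=-n$, and put $h_i=H\cdot E_i$. The second identity of the lemma and the identity
\begin{equation}\label{selfint}
\sum_iE_i^2+3n=\sum_i(\chi_i+h_i)\nu_i-2
\end{equation}
are unaffected by the arrows. Both hold after one blow-up. Both are preserved by blowing up a smooth point or a double point of the exceptional divisor, so both hold in general.

For $0<c<1$, the number of $j$ with $\beta_j\le c$ is the colength of $\cJ(h^c)$ \cite{Bu}. Define intersection numbers with $H$ by the numerical equivalence $H\equiv-\sum m_iE_i$, and let $F_c=\sum\{cm_i\}E_i+cH\equiv-\lfloor cD\rfloor$. By local vanishing \cite{La} and Riemann--Roch, the colength is $-\frac12F_c\cdot(F_c+K)$. We integrate over $c$, using
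\[
\int_0^1\{ac\}\{bc\}\,dc=\frac14+\frac{\gcd(a,b)^2}{12ab}.
\]
With $I=\sum_{\beta_j<1}(1-\beta_j)$ and $M=K+D_{\rm red}$, the result is
\[
12I=-s-\tfrac12\Big(\sum_iE_i^2+3n+H^2\Big)-\tfrac32M^2 .
\]
Here $M\equiv\sum(\nu_i-m_i)E_i$ and $M\cdot E_i=-\chi_i$, so $M^2=\sum\chi_i(m_i-\nu_i)$. Computing $M\cdot H$ in two ways gives $\sum h_i(\nu_i-m_i)=\sum\chi_im_i$. Together with $H^2=-\sum h_im_i$ and \eqref{selfint}, this yields
\[
12I=1-s+\sum_i\chi_i\nu_i-2\sum_i\chi_im_i .
\]

Finally, $(1-x)^2=B(x)-\frac16+(1-x)$ on $[0,1]$. By the symmetry of the spectrum, $S(h)=2\mu-12I-6\sum_jB(\beta_j)$. Substituting \eqref{acampo} gives the first identity.
\end{proof}

We sum over each chain using \eqref{chain}. A dead chain from $v$ to $l$ contributes $\nu_l-\nu_v/r_l$ to $s$. Together with its leaf, it contributes $1/(m_l\rho_v)$ to the second identity of Lemma \ref{Sformula}. Letting $\Gamma$ run over the live chains, with ends $u,u'$, we get
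\begin{equation}\label{nodeform}
S(h)=\sum_v(\varepsilon_v\nu_v+b_v)+\sum_\Gamma g_\Gamma^2\lambda_\Gamma,\qquad
1=\sum_v\frac{b_v}{\rho_v}+\sum_\Gamma\frac{\lambda_\Gamma}{\rho_u\rho_{u'}} .
\end{equation}

\begin{proposition}\label{quant}
We have $A\ge\frac13\sum_v\varepsilon_vm_v(\rho_v-\beta)\ge 0$. If there is only one node, then $A=0$.
\end{proposition}

\begin{proof}
By \eqref{mass} and \eqref{nodeform},
\begin{equation}\label{Aformula}
A=\sum_v(\rho_v-\beta)\Big(\varepsilon_vm_v+\frac{b_v}{\rho_v}\Big)+\sum_\Gamma\lambda_\Gamma\Big(g_\Gamma^2-\frac{\beta}{\rho_u\rho_{u'}}\Big).
\end{equation}
A chain from $v$ to an arrow contributes $\lambda_\Gamma(1-\beta/\rho_v)\ge0$. Since $\rho$ is monotone on chains and increases towards leaves, and $\beta<1$, the minimum $\beta$ is attained at a node. This proves the last assertion.

If $\rho$ is constant on $\Gamma$, then $g_\Gamma\rho_u$ is a positive integer, so $\Gamma$ again contributes a nonnegative amount. Any other live chain joins nodes $u,v$ with $\rho_u<\rho_v$. By \eqref{chain} it has $\lambda_\Gamma\le\rho_v-\beta$, so it contributes at least
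\[
-(\rho_v-\beta)\max(0,\,m_v/\nu_v-1).
\]
By (G2), each node $v$ is the upper end of at most one such chain. Using $b_v/\rho_v\ge-\varepsilon_v/\nu_v$, it remains to check, for each node with $\rho_v>\beta$, that
\[
\varepsilon_v\Big(\frac{2m_v}3-\frac1{\nu_v}\Big)\ge\max\Big(0,\frac{m_v}{\nu_v}-1\Big).
\]
Such a node has $w_v\ge2$ and $\varepsilon_v\ge\frac12$, which suffices if $\nu_v\ge3$. If $\nu_v=2$, then $E_v$ comes from the first blow-up and has the smallest multiplicity among the exceptional curves. So $v$ has no dead chain and $\varepsilon_v\ge1$, which again suffices.
\end{proof}

\subsection{The Bernoulli sum}
For a node $v$, put $g_v=\gcd(d,m_v)$ and $\gamma_v=3-d\rho_v$. By \eqref{acampo},
\begin{equation}\label{Tsum}
T=1+\sum_vT_v,\qquad T_v=-\chi_v\frac{g_v^2}{m_v}-\sum_l\frac{\gcd(d,m_l)^2}{m_l}.
\end{equation}

\begin{lemma}\label{Tnode}
If $w_v\ge2$, then $-T_v\le\frac32\varepsilon_vm_v|\gamma_v|$. If $w_v=1$, then $-T_v\le g_v$ and $-T_v\le m_v|\gamma_v|$.
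\end{lemma}

\begin{proof}
Put $n_v=m_v/g_v$, $g_l=\gcd(d,m_l)$ and $\tau_l=r_lg_l/g_v$. Then $\tau_l$ is the order $n_v$ of $d$ in $\Z/m_v$ divided by the order of $d$ in $\Z/m_l$. So $\tau_l$ is a positive integer dividing $n_v$. It also divides $r_l$, because $g_l\mid g_v$. In these terms,
\begin{equation}\label{Tv}
T_v=\frac{g_v}{n_v}\Big(\varepsilon_v-\sum_l\frac{\tau_l^2-1}{r_l}\Big).
\end{equation}

Each leaf satisfies
\[
\frac{\tau_l^2-1}{n_vr_l}\le\frac{\tau_l-1/\tau_l}{r_l}\le1-\frac1{r_l^2}\le\frac32\Big(1-\frac1{r_l}\Big).
\]
Hence $-T_v\le\frac32\varepsilon_vg_v$ if $w_v\ge2$. If $w_v=1$, the two numbers $\tau_l$ are coprime, so their product divides $n_v$. Then $-T_v\le g_v\sum_{\tau_l>1}\tau_l/n_v\le g_v$.

The integer $m_v\gamma_v=3m_v-d\nu_v$ is divisible by $g_v$. If it is nonzero, then $g_v\le m_v|\gamma_v|$ and we are done.

Suppose that $\gamma_v=0$. Multiplying \eqref{deadneighbour} by $d$ gives $d/r_l=d\nu_j-3m_j$, which is a multiple of $g_l$. So $r_lg_l$ divides both $d$ and $m_v$, and therefore $\tau_l=1$. Now \eqref{Tv} gives $T_v>0$.
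\end{proof}

\begin{proposition}\label{twisted}
For every reduced singular plane curve germ,
\[
T\ge1-3\mu|\gamma|-\tfrac92\,dA .
\]
\end{proposition}

\begin{proof}
This is clear if $\mu=1$. Otherwise, we have $|\gamma_v|\le|\gamma|+d(\rho_v-\beta)$. By Lemma \ref{Tnode}, \eqref{mass} and Proposition \ref{quant},
\[
-\sum_{w_v\ge2}T_v\le\tfrac32\mu|\gamma|+\tfrac92\,dA .
\]
A node with $w_v=1$ has $\gamma_v=\gamma$, so $-T_v\le epq|\gamma|$ in the notation of (G1). If $e\ge2$, then $epq\le(ep-1)(eq-1)\le\mu$. If $e=1$, this node is the only one, and $pq\le3(p-1)(q-1)=3\mu$. In all cases the claim follows from \eqref{Tsum}.
\end{proof}

\section{L\^e--Yomdin singularities}

Let $f=f_d+f_{d+k}+\cdots$ be a L\^e--Yomdin singularity with $d\ge3$, and put $N=d+k$. For $z\in\Sing C$, let $\beta_{z,j}$ be the spectral numbers of $(C,z)$, and let $A_z,T_z,\gamma_z$ be its invariants \eqref{invariants}.

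\subsection{The defect of the surface}\label{sec:defect}
The Milnor number of $f$ is $\mu(f)=(d-1)^3+k\sum_z\mu_z$ \cite{LM}. So the L\^e--Yomdin germs with given $f_d$ and $k$ form a connected $\mu$-constant family, and they all have the same spectrum \cite{Va}. We may thus take $f=f_d+\ell^N$ with $\ell$ a general linear form. Its spectrum is given by the following formula \cite[\S6]{St}, \cite{Sa1}, where $\theta_{z,j}=\{-d\beta_{z,j}\}$:
\begin{equation}\label{steenbrink}
\Sp(f)=\Big(\sum_{l=1}^{d-1}t^{l/d}\Big)^3+\sum_{z,j}t^{\beta_{z,j}}\Big(\sum_{l=0}^{N-1}t^{(\theta_{z,j}+l)/N}-\sum_{l=0}^{d-1}t^{(\theta_{z,j}+l)/d}\Big).
\end{equation}

Let $\gamma_+$ be the maximum of $0$ and the numbers $\gamma_z$, and put
\[
\alpha=\frac3d-\frac{k\gamma_+}{dN}.
\]

\begin{proposition}\label{defect}
We have $\alpha_1(f)\le\alpha$, and
\[
\frac{dN}{k}\big(S(f)-\alpha\mu(f)\big)=\gamma_+(d-1)^3+\sum_z\Big(dNA_z+(k\gamma_+-N\gamma_z)\mu_z+T_z\Big).
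\]
\end{proposition}

\begin{proof}
A surface in $\C^3$ of multiplicity at least three does not have a rational singularity. So $\alpha_1(f)\le1$, and $\alpha_1(f)$ is the log canonical threshold. Blowing up the origin gives $\alpha_1(f)\le3/d$.

Near $z$, the pull-back of $f$ to this blow-up is $u^d(h(x,y)+u^k)$, where $h$ is a local equation of $C$. Let $E_i$ be a divisor over $(C,z)$ with $\nu_i/m_i=\beta_z$. Take the monomial valuation with weight $k$ on $E_i$ and weight $m_i$ on $u$. Its log discrepancy over $\C^3$ is $k\nu_i+3m_i$, and its value on $f$ is $Nm_i$. Therefore
\[
\alpha_1(f)\le\frac{k\beta_z+3}{N}=\frac3d-\frac{k\gamma_z}{dN},
\]
which proves the first claim.

For real $b$ and $0\le\theta<1$ we have
\[
\sum_{l=0}^{N-1}\Big(b+\frac{\theta+l}N-\frac32\Big)^2=N(b-1)^2+(b-1)(2\theta-1)+\frac N{12}+\frac{B(\theta)}N .
\]
The first term of \eqref{steenbrink} is the spectrum of a homogeneous singularity, for which $S=3(d-1)^3/d$. It follows that
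\[
S(f)=\frac3d(d-1)^3+k\sum_z(A_z+\beta_z\mu_z)+\frac k{dN}\sum_zT_z .
\]
Subtract $\alpha\mu(f)$ and use $dN(\beta_z-\alpha)=k\gamma_+-N\gamma_z$.
\end{proof}

\begin{proposition}\label{reduction}
There is at most one point $z\in\Sing C$ with $\gamma_z>0$. If there is none, then $f$ satisfies \eqref{hertling}. If there is one, then $f$ satisfies \eqref{hertling} provided that
\begin{equation}\label{theta}
\Theta:=\gamma_z\big((d-1)^3-d\mu_z\big)+d(d+1)A_z+T_z\ge0 .
\end{equation}
Inequality \eqref{theta} holds if $\mu_z\le(d-3)^2$.
\end{proposition}

\begin{proof}
Choose a rational $c<3/d$ larger than all those $\beta_z$ which are less than $3/d$. As $c<1$, the ideal $\cJ(cC)$ defines a finite subscheme $Z\subset\PP^2$. It contains every point with $\gamma_z>0$. By Nadel vanishing \cite{La}, $H^1(\PP^2,\cJ(cC))=0$. So the constants surject onto $H^0(\cO_Z)$, and $Z$ has at most one point.

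If $\gamma_z\le0$, then by Proposition \ref{twisted} the summand of $z$ in Proposition \ref{defect} is at least
\[
1+d\big(N-\tfrac92\big)A_z+(N-3)|\gamma_z|\mu_z .
\]
This is positive if $d\ge4$, since then $N\ge5$. It is also positive if $d=3$, because all singularities of a reduced cubic are quasi-homogeneous and have $A_z=0$.

If $\gamma_z>0$, then $\gamma_z=\gamma_+$. The summand of $z$ and the term $\gamma_+(d-1)^3$ add up to $\Theta+d(k-1)A_z\ge\Theta$. This proves the two assertions about \eqref{hertling}.

Finally, suppose that $\gamma_z>0$ and $\mu_z\le(d-3)^2$. Then $d\ge4$, and Proposition \ref{twisted} gives
\[
\Theta\ge1+\gamma_z\big((d-1)^3-(d+3)(d-3)^2\big)=1+\gamma_z(12d-28)>0. \qedhere
\]
\end{proof}

\subsection{Cusps}\label{sec:cusps}
In this subsection $z$ is a unibranch point of $C$ with $\gamma_z>0$, and we drop the subscript $z$. The genus formula for the component through $z$ gives $\mu\le(d-1)(d-2)$. Thus
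\[
\kappa:=d^2-3d+3-\mu\ge1,\qquad\Theta=\gamma(d\kappa-1)+d(d+1)A+T .
\]

\begin{lemma}\label{onepair}
If $(C,z)$ has one Puiseux pair, then $\Theta\ge0$.
\end{lemma}

\begin{proof}
The germ has the topological type of $x^P+y^Q$ with $P,Q\ge2$ coprime. So $\mu=(P-1)(Q-1)$, $\beta=1/P+1/Q$ and $A=0$. Put $L_P=\gcd(d,P)^2/P$, and define $L_Q$ likewise. By \eqref{acampo},
\[
T=(1-L_P)(1-L_Q).
\]
We may assume that $T<0$ and, by symmetry, that $L_P>1>L_Q$. Then $g:=\gcd(d,P)\ge2$ and
\begin{equation}\label{Tbound}
-T\le(L_P-1)(1-1/Q).
\end{equation}
Put $\sigma=d^2-PQ$. The definitions of $\kappa$ and $\gamma$ give
\begin{equation}\label{sigma}
P+Q=3d-2+\kappa-\sigma,\qquad\gamma d=2-\kappa+\sigma(1-\beta).
\end{equation}

We first show that $\sigma\ge0$. Otherwise $\sigma\le-2$, since $g\mid\sigma$. Then \eqref{sigma} and $\gamma>0$ give $\beta>\frac12$ and $P+Q\ge3d+1\ge10$. Hence $d\le5$, and one of $P,Q$ equals $2$. But then $\mu=P+Q-3\ge3d-2>(d-1)(d-2)$, a contradiction.

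Now consider
\[
\Lambda:=\frac{3dP-d^2-P^2}{P}=\gamma d+\frac\sigma Q=2-\kappa+\sigma\Big(1-\frac1P\Big).
\]
The middle expression shows that $\Lambda>0$. The numerator $3dP-d^2-P^2$ is divisible by $g^2$, so $L_P\le\Lambda$. Put $\xi=d/P$ and $\eta=d/Q$, so that $\gamma=3-\xi-\eta$ and $\sigma/(PQ)=\xi\eta-1$. By \eqref{Tbound} and \eqref{sigma},
\[
-T\le(\Lambda-1)\Big(1-\frac1Q\Big)=\gamma d+\xi\eta-2+\frac{\kappa-1}Q .
\]
Therefore
\begin{equation}\label{final}
\Theta\ge(\kappa-1)\Big(\gamma d-\frac1Q\Big)-(\xi-1)(\eta-1).
\end{equation}

The positive integer $\gamma PQ=3PQ-d(P+Q)$ is divisible by $g$. Hence $\gamma d\ge g\xi/Q\ge L_P/Q>1/Q$, and the first term of \eqref{final} is nonnegative. So we are done if $(\xi-1)(\eta-1)\le0$.

As $\xi\eta\ge1$, the only other possibility is $\xi,\eta>1$, that is, $P,Q\le d-1$. Then $\kappa-1\ge d-2$ and $\gamma d-1/Q\ge1/Q\ge1/(d-1)$, so the first term of \eqref{final} is at least $\frac12$. On the other hand, $\xi+\eta<3$ gives $(\xi-1)(\eta-1)<\frac14$.
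\end{proof}

\begin{lemma}\label{manypairs}
If $(C,z)$ has at least two Puiseux pairs, then $\Theta>0$.
\end{lemma}

\begin{proof}
We use the usual description of the resolution graph of a branch \cite{Wa}. Number the nodes $1,\dots,n$ in the order of the Puiseux pairs, so that $m_1<\dots<m_n$ and the arrow is attached to node $n$.

Node $1$ is as in (G1) with $e\ge2$. Its leaves have multiplicities $ep$ and $eq$, and $\beta=\frac1{ep}+\frac1{eq}$. Each node $j\ge2$ has one leaf, whose multiplicity we call $m_j'$. The integer $r=m_2/m_2'\geq 2$ divides $e$, and there is a positive integer $a$ coprime to $r$ with
\[
m_2=rm_1+ae,\qquad\nu_2=r\nu_1+a .
\]
Thus $\varepsilon_2=1-1/r$ and $\nu_2-\beta m_2=a\varepsilon_1$, where $\varepsilon_1=1-\frac1p-\frac1q\ge\frac16$. Put
\[
\omega=(1-1/r)\,a\varepsilon_1 .
\]

In the first formula of \eqref{nodeform}, discard all chains except the arrow, which contributes $1/m_n$. With \eqref{mass}, this gives
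\[
A\ge\sum_{j=2}^n\Big(\varepsilon_j(\nu_j-\beta m_j)-\frac1{m_{j-1}}+\frac1{m_j'}\Big).
\]
By (G2), the numbers $\nu_j-\beta m_j=m_j(\rho_j-\beta)$ increase with $j$. For $j\ge3$ we therefore have $\varepsilon_j(\nu_j-\beta m_j)\ge\frac1{12}\ge\frac1{m_{j-1}}$. Hence
\[
A\ge\omega-\frac1{m_1}+\sum_{j\ge2}\frac1{m_j'} .
\]
Lemma \ref{Tnode} and \eqref{Tsum} give $T\ge1-g_1-\sum_{j\ge2}d^2/m_j'$. As $m_1\gamma$ is a positive multiple of $g_1$, we obtain
\begin{equation}\label{first}
\Theta\ge d(d+1)\Big(\omega-\frac1{m_1}\Big)+1+g_1\Big(\frac{d\kappa-1}{m_1}-1\Big).
\end{equation}
The condition $\gamma>0$ says that $d/m_1<3/(p+q)\le\frac35$. Using $\kappa\ge1$ and $g_1\le d$ in \eqref{first}, we get
\begin{equation}\label{second}
\Theta\ge d\big((d+1)\omega-1\big)+\Big(1-\frac{2d}{m_1}\Big).
\end{equation}
We conclude by cases, using $(d-1)(d-2)\ge\mu\ge(ep-1)(eq-1)$.

If $\{p,q\}\ne\{2,3\}$, then $p+q\ge7$, $\omega\ge\frac3{20}$ and $d\ge7$. Both terms of \eqref{second} are positive.

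Now let $\{p,q\}=\{2,3\}$. Then $m_1=6e$, and the second term of \eqref{second} exceeds $-\frac15$.
\begin{itemize}
\item If $e\ge4$, then $d\ge11$ and $\omega\ge\frac1{12}$. For $d=11$, the first term is nonnegative and the second is positive. For $d\ge12$, the first term is at least $1$.
\item If $e=3$, then $d\ge8$, $r=3$ and $\omega\ge\frac19$. For $d=8$, the first term is nonnegative and the second is positive. For $d\ge9$, the first term is at least $1$.
\item If $e=2$, then $d\ge6$, $r=n=2$ and $a$ is odd. For $a\ge3$ we have $\omega\ge\frac14$, so the first term exceeds $1$. For $a=1$ we have $\omega=1/m_1=\frac1{12}$, $\mu=16$ and $\kappa\ge5$, so \eqref{first} gives $\Theta>0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the main results and explicit computations}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduction}, it is enough to prove \eqref{theta} at a point with $\beta_z<3/d$ and $\mu_z>(d-3)^2$. Such a point is not exceptional by hypothesis, so it is unibranch. Lemmas \ref{onepair} and \ref{manypairs} apply.
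\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (1) is immediate. A point of multiplicity $m$ has $\beta_z\ge2/m$, which gives (2).

In case (3), a point of multiplicity $m$ has $\mu_z=(m-1)^2$, so it can be exceptional only if $m\ge d-1$. If $m=d$, then $f_d+\ell^N$ is quasi-homogeneous. If $m=d-1$, then $A_z=0$, $T_z\ge1$ by \eqref{acampo}, and $(d-1)^3>d(d-2)^2$. So \eqref{theta} holds.
\end{proof}

We end with two examples in which $C$ has a single singular point. In both, $A=0$ and $\kappa=1$, so $S(f)-\alpha\mu(f)=k\Theta/(dN)$.

For a curve of degree $d$ with a cusp of type $(d-1,d)$, we have $\gamma=(d-2)/(d-1)$ and $T=-(d-2)$, so $\Theta=0$. Thus $T$ can be arbitrarily negative while $A=0$, and Lemma \ref{onepair} is sharp in every degree.

For the rational curve of degree $10$ with a cusp of type $(4,25)$ (see \cite{FLMN}), we have $\gamma=\frac1{10}$ and $L_P=L_Q=1$. Hence $T=0$ and $\Theta=\frac9{10}$. For the associated superisolated singularity, $\mu(f)=801$ and $S(f)-\alpha\mu(f)=9/1100$.

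\end{document}
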